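\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{Theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\TT}{\mathrm{T}^1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Tor}{Tor}

\title{Realization of derived intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to trivial thickenings, which Artinian derived schemes are derived intersections of two subschemes of a smooth variety in characteristic zero. A commutative dg algebra of finite length becomes such an intersection after adding enough square-zero copies of its homology if and only if it satisfies Serre's inequalities on partial Euler characteristics. This remains true if an exterior algebra on generators of odd degrees is prescribed as a tensor factor. In particular, every Artinian derived scheme is a retract of the derived intersection of a linear space with an integral variety of complementary dimension.
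\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ and $Y$ be closed subschemes of a smooth variety $Z$ over a field $k$ of characteristic zero, and let $z$ be an isolated rational point of $X\cap Y$. Serre's formula \cite{SE} expresses the intersection multiplicity at $z$ as the Euler characteristic of
\begin{equation}\label{di}
\oo_{X,z}\otimes^{\LL}_{\oo_{Z,z}}\oo_{Y,z}.
\end{equation}
This object carries much more than its Euler characteristic: it is a commutative differential graded algebra. If $X$ and $Y$ are smooth and intersect linearly, it is the exterior algebra of the conormal excess space, placed in homological degree one. For linear intersections of any dimension the difficulties are therefore global, and they are the subject of the formality theorems of Arinkin--C\u{a}ld\u{a}raru \cite{AC}, Grivaux \cite{GR} and Arinkin--C\u{a}ld\u{a}raru--Hablicsek \cite{ACH}. For arbitrary cycles, the first question is local: which algebras can occur in (\ref{di})?

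\medskip
Let us call \emph{derived point} a commutative dg $k$-algebra $K$ whose homology is finite-dimensional and lies in nonnegative degrees, and such that $\HH_0(K)$ is local with residue field $k$. We say that $K$ \emph{is a derived intersection} if it is quasi-isomorphic, as an algebra, to some algebra (\ref{di}). Let $\sup K$ be the top degree of the homology, and put
\[
\chi_i(K)=\sum_{j\geq i}(-1)^{j-i}\dim \HH_j(K).
\]
The classical restriction is the following one.

\begin{Theorem}[\cite{SE}, \cite{LI}]
If $K$ is a derived intersection, then
\begin{equation}\tag{S}
\chi_0(K)\geq 0\qquad\text{and}\qquad \chi_i(K)>0\quad\text{for } 1\leq i\leq \sup K.
\end{equation}
\end{Theorem}

At the level of numbers this is essentially the whole story: Berkesch, Erman, Kummini and Sam \cite{BEKS} proved that the weak form of these inequalities defines the closure of the cone of Betti sequences of modules over a regular local ring. This says nothing about the multiplication. Tor algebras have been classified in small projective dimension \cite{AKM}, and they can carry nontrivial Massey products \cite{KA}, but we know of no general realization theorem in the literature. Our main result is a converse to Serre's theorem at the level of algebras. For a derived point $K$ and an integer $N\geq0$, let
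\[
K_N=K\ltimes \HH_*(K)^{\oplus N}
\]
be the trivial square-zero extension, where $K$ acts on $\HH_*(K)$ \emph{through the augmentation} $K\to k$. The Betti numbers of $K_N$ are those of $K$ multiplied by $N+1$, and $K$ is a retract of $K_N$.

\begin{theorem}\label{main}
Let $K$ be a derived point, and let $\Lambda$ be the exterior algebra of a finite-dimensional graded vector space $E$, possibly zero, concentrated in odd positive degrees. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] The algebra $K\otimes\Lambda$ satisfies \emph{(S)}.
\item[(ii)] The algebra $K_N\otimes\Lambda$ is a derived intersection for some $N$.
\item[(iii)] For all large $N$, the algebra $K_N\otimes\Lambda$ is the derived intersection at the origin of a linear subspace $X$ and a closed subscheme $Y$ of an affine space.
\end{enumerate}
If they hold and $\chi_0(K\otimes\Lambda)>0$, then $Y$ can be chosen integral, of dimension complementary to that of $X$.
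\end{theorem}

The thickening cannot be avoided, and $N$ cannot be bounded independently of $K$ (Proposition \ref{patho}). The two extreme cases of the theorem are of different natures. For $\Lambda=k$, it shows that derived intersections are universal, even for proper intersections of varieties.

\begin{corollary}\label{universal}
For every derived point $K$, there is a finite-dimensional graded vector space $W'$ such that $K\ltimes W'$ is the derived intersection of a linear subspace and an integral subvariety of complementary dimension of an affine space.
\end{corollary}

Thus every product and every Massey product which exists in some derived point already exists in Serre's formula for two varieties. For $K=k$, the theorem concerns derived intersections which are formal and look like linear ones, except that the excess space may have components in higher degrees. It gives the exact list of these excess spaces.

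\begin{corollary}\label{excess}
Let $E\neq0$ have a basis in odd degrees $d_1,\dots,d_m$. There is an ordinary Artinian local algebra $S$ such that $S\otimes\Lambda$ is a derived intersection if and only if all the coefficients, up to the leading one, of the polynomial
\[
(1+t^{d_1})\cdots(1+t^{d_m})/(1+t)
\]
are strictly positive. In this case one can take $S=k[z_1,\dots,z_N]/(z_1,\dots,z_N)^2$ for any large $N$.
\end{corollary}

Excess spaces in degree one correspond to quasi-complete intersection ideals \cite{AHS}. The simplest of the other possibilities has degrees $1,1,1,3$. Its relation with Quillen's conjecture on the cotangent complex is explained in Remark \ref{quillen}.

\medskip
The proof consists in deforming $K_N\otimes\Lambda$, over a smooth base of large dimension, to an ordinary ring. We first arrange that the nearby fibres forget the multiplication of $\Lambda$, and we then cancel their homology degree by degree. Each step chooses or modifies an extension class, so it is a linear problem and meets no obstruction. Several ingredients are classical: the use of generic maps between bundles of very different ranks goes back to Bruns \cite{BR}, the adjunction of indeterminates to Hochster's generic constructions \cite{HO}, and the extension of a deformation from the generic fibre by clearing denominators is an elementary case of Elkik's method \cite{EL}. The results are local, and they do not bear on the global formality conjecture of \cite{GR}.

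\section{Notations and conventions}

By \emph{algebra} we mean a commutative dg algebra with homology in nonnegative homological degrees. Algebras and modules are considered up to quasi-isomorphism, in the sense of \cite{HA}. Unless otherwise stated, tensor products are derived, and $\Hom_A$ denotes morphisms in the derived category of $A$. We put $\fib(u)=\mathrm{cone}(u)[-1]$. An object is \emph{discrete} if its homology lies in degree zero. A module over an augmented algebra is \emph{trivial} if the action factors through the augmentation.

\medskip
We use two standard facts on the cotangent complex \cite[\S7.4.1 and \S7.4.3]{HA}.

(a) Let $A$ be an algebra over a ring $P$, and let $G$ be an $A$-module with homology in nonnegative degrees. Every class $c$ in $\TT(A,G)=\Hom_A(\LL_{A/P},G[1])$ defines a square-zero extension $A_c\to A$ with fibre $G$, compatibly with base change. The zero class gives $A\ltimes G$. A morphism $A'\to A$ lifts to $A_c$ if and only if $c$ pulls back to zero in $\TT(A',G)$. If $P$ is noetherian and the total homologies of $A$ and $G$ are finitely generated over $P$, then $\TT(A,G)$ is a finitely generated $P$-module, and it commutes with flat base change.

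(b) If the fibre $J$ of a morphism of algebras $D\to B$ has no homology in degrees less than $j$, where $j\geq0$, then neither has $\LL_{B/D}[-1]$, and $\HH_{j+1}(\LL_{B/D})\simeq \HH_0(J[-j]\otimes_D B)$.

\medskip
From \S\ref{fam} to \S\ref{constr}, we fix $K$ and $\Lambda$ such that $K\otimes\Lambda$ satisfies (S). We put
\[
V=\HH_*(K)\otimes\Lambda,\qquad \ell=\sup V,\qquad L=\ell+2,\qquad \chi_j=\chi_j(K\otimes\Lambda).
\]
We regard $V$ as a free $\Lambda$-module, and as a $K_N\otimes\Lambda$-module through the projection onto $\Lambda$. Then
\begin{equation}\label{add}
(K_N\otimes\Lambda)\ltimes V^{r}=K_{N+r}\otimes\Lambda .
\end{equation}
Since $\dim V_j=\chi_j+\chi_{j+1}$, we have $V_j\neq0$ for $0\leq j\leq\ell$.

\section{Admissible families}\label{fam}

Let $P_0$ be the localization of $k[\xi_1,\dots,\xi_L]$ at the origin. A \emph{base} $P$ is obtained from $P_0$ by adjoining finitely many variables and localizing at the origin; passing from a base to a larger one is called an \emph{enlargement}. Objects defined over a base are extended to its enlargements without change of notation. All algebras and modules over a base have finitely generated total homology, so that they are perfect $P$-complexes. The \emph{special fibre} of $M$ is $M\otimes_Pk$, and its \emph{generic fibre} is $M_\kappa=M\otimes_P\kappa$, where $\kappa$ is the fraction field of $P$. A \emph{deformation} of $M$ is an object over an enlargement which gives back $M$ when the new variables are set to zero. It has the same special fibre as $M$.

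\begin{definition}
A $P$-algebra $A$ endowed with a morphism $A\to\Lambda\otimes P$ is \emph{admissible} if the special fibre of this morphism is the projection $K_N\otimes\Lambda\to\Lambda$ for some $N$, and if the kernel of $\HH_0(A)\to P$ is nilpotent. A \emph{cell of rank $r$} over $A$ is an $A$-module whose special fibre is $V^r$.
\end{definition}

As $P$ is local, admissible algebras and cells are represented by complexes of finite free $P$-modules in degrees $[0,\ell]$. Let $(\xi)=(\xi_1,\dots,\xi_L)$. If $G$ is a cell and $c$ belongs to $(\xi)\,\TT(A,G)$, then $c$ vanishes on the special fibre, so that $A_c$ is admissible by (\ref{add}).

A prime of $P$ is \emph{small} if its height is less than $L$. A small prime does not contain $(\xi)$. A small prime of an enlargement lies over a small prime, and has height less than $L$ in its fibre. We say that $M$ has \emph{level $\leq s$} if $\sup\,(M\otimes_P k(\pp))\leq s$ for all small primes $\pp$.

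\begin{lemma}\label{level}
Let $M$ be a complex of finite free $P$-modules in degrees $[0,\ell]$, of level $\leq s$. Then $\HH_j(M)=0$ for $j>s$, and $\HH_s(M)$ is torsion-free. Every deformation of $M$ has level $\leq s$.
\end{lemma}

\begin{proof}
At small primes, the complex $0\to M_\ell\to\dots\to M_s$ is exact and its cokernel $C$ is free. At the other primes $P$ has depth greater than $\ell$. By the acyclicity lemma \cite{PS}, the complex is a resolution of $C$, and $C$ has positive depth at these primes. Hence $C$ is torsion-free, and so is its submodule $\HH_s(M)$. For a deformation, the locus where the fibre has homology in degrees greater than $s$ is closed. Its intersection with $\operatorname{Spec}P$ has codimension at least $L$ in $\operatorname{Spec}P$, so it has codimension at least $L$ by Krull's theorem.
\end{proof}

We say that an algebra $A$ has \emph{type} $A^\circ$, where $A^\circ$ is a derived point, if for every small prime $\pp$ an isomorphism $A_\pp\simeq A^\circ\otimes_kP_\pp$ has been chosen. An $A$-module $M$ then has \emph{type} $M^\circ$, where $M^\circ$ is an $A^\circ$-module, if $M_\pp\simeq M^\circ\otimes_kP_\pp$ over this isomorphism for every small $\pp$. Types are preserved by enlargements. The next statement produces a cell on which $\Lambda$ acts freely at the origin, and trivially at the small primes.

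\begin{proposition}\label{seed}
There are an admissible $P_0$-algebra $A^{(0)}$ having a type, and a factorization $A^{(0)}\to B\to\Lambda\otimes P_0$, with the following properties. The algebra $B$ is a complex of finite free $P_0$-modules in degrees $[0,\ell]$, and for every small prime $\pp$ the morphism $B_\pp\to\Lambda\otimes (P_0)_\pp$ factors through $(P_0)_\pp$.
\end{proposition}

\begin{proof}
Let $f_1,\dots,f_m$ be a homogeneous basis of $E$, of degrees $d_1,\dots,d_m$, and choose nonzero elements $\mu_a$ in $V_{d_a-1}$. Let $\partial\colon\Lambda\to V^m$ be the derivation of degree $-1$ sending $f_a$ to $\mu_a$ in the $a$-th copy of $V$. It is injective on the augmentation ideal $\Lambda^+$. Indeed, for a nonzero homogeneous element $w$ of $\Lambda^+$, let $f_a$ have minimal degree among the generators occurring in $w$. Then $\partial w/\partial f_a$ only involves generators of degree at least $d_a$, and $\mu_a$ only involves generators of smaller degree, so that their product is nonzero.

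Let $B=(\Lambda\ltimes V^{mL})\otimes P_0$, with the differential which is $(\xi_1\partial,\dots,\xi_L\partial)$ on $\Lambda$ and zero on $V^{mL}$. At a small prime some $\xi_i$ is a unit, and a linear change of the $L$ copies of $V^m$ transforms the differential into $(\partial,0,\dots,0)$. This defines a type $B^\circ$. If $C$ is a graded complement of the image of this differential in $V^{mL}$, then $k\oplus C$ is a subalgebra of $B^\circ$, quasi-isomorphic to $B^\circ$, whose image in $\Lambda$ is $k$. Finally, let $A^{(0)}$ be the fibre product of $K\otimes\Lambda\otimes P_0$ and $B$ over $\Lambda\otimes P_0$. It has a type by the same change of basis, and its special fibre is $K_{mL}\otimes\Lambda$.
\end{proof}

We denote by $G_0$ the $B$-module $V\otimes P_0$. Over $A^{(0)}$ it is a cell of rank one, and its type is the \emph{trivial} module $\bigoplus_j k[j]^{\dim V_j}$.

\section{Square-zero towers}

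The following lemma is a variant of \cite[Lemma 1.1.20]{DAG} with a bound on the shifts. It holds over any field of characteristic zero.

\begin{lemma}\label{small}
Let $K'$ be a derived point with $\sup K'\leq s$, where $s\geq1$. There is a finite tower $D=D_n\to\dots\to D_0=K'$ of square-zero extensions by modules $k[j]$ with $0\leq j<s$, where $D$ has the form $k[x_1,\dots,x_p]/(x_1^e,\dots,x_p^e)$.
\end{lemma}

\begin{proof}
Choose generators $x_i$ of the maximal ideal of $\HH_0(K')$, and null-homotopies of their $e$-th powers for a large $e$. Since the $x_i^e$ form a regular sequence in the polynomial ring, this defines a morphism $D\to K'$. Its fibre has finite-dimensional homology, in degrees $[0,s-1]$.

Suppose that $D\to D_i$ has a nonzero fibre $J$ in degrees $[0,s-1]$, and let $j$ be the lowest degree of its homology. By (b), a surjection $\HH_j(J)\to k$ defines a square-zero extension $D_{i+1}$ of the $D$-algebra $D_i$ by $k[j]$. The fibre of $D\to D_{i+1}$ is $\fib(J\to k[j])$. It lies in the same range of degrees and has smaller dimension, so the process stops.
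\end{proof}

\begin{proposition}\label{tower}
Let $A$ be admissible of type $A^\circ$, with $\sup A^\circ\leq s$ and $s\geq1$. Let $G$ be a cell over $A$ whose type $G^\circ$ has $k[j]$ as a direct summand for $0\leq j<s$. Then there are an admissible algebra $A'$ and a morphism $A'\to A$, induced at small primes by a morphism of types $A'^\circ\to A^\circ$ which is zero on homology of positive degree. If $\sup G^\circ<s$, then $\sup A'^\circ<s$.
\end{proposition}

\begin{proof}
Choose generators $c_1,\dots,c_q$ of the $P$-module $(\xi)\,\TT(A,G)$, and let $A_1$ be the extension of $A$ by $G^q$ with class $(c_1,\dots,c_q)$. It is admissible. At a small prime $\pp$, the $c_i$ generate the free module $\TT(A^\circ,G^\circ)\otimes P_\pp$. After an automorphism of $G_\pp^q$ given by an element of $\mathrm{GL}_q(P_\pp)$, they consist of a fixed basis of $\TT(A^\circ,G^\circ)$ followed by zeros. Hence $A_1$ has a type $A_1^\circ\to A^\circ$, and every class in $\TT(A^\circ,G^\circ)$ pulls back to zero on $A_1^\circ$. The same holds for every class in $\TT(A^\circ,k[j])$ with $0\leq j<s$.

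Iterate this construction, and let $D_n\to\dots\to D_0=A^\circ$ be given by Lemma \ref{small}. By (a) and induction on $i$, the morphism $A_i^\circ\to A^\circ$ lifts to $D_i$. Since $D_n$ is discrete, $A'=A_n$ has the first property. If $\sup G^\circ<s$, every step is injective on homology in degrees at least $s$, whence the second property.
\end{proof}

\begin{proposition}\label{discrete}
There is an admissible $P_0$-algebra $A$ over $A^{(0)}$, having a type $A^\circ$, such that $A\to B$ factors through a discrete finite $P_0$-algebra $T$ with $T_\pp=\HH_0(A_\pp)$ for all small primes $\pp$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{tower} $\ell$ times, with the cell $G_0$ and $s=\ell$. We get morphisms $A=A^{(\ell)}\to\dots\to A^{(0)}$. The small primes of $P_0$ form its punctured spectrum $U$, and on $U$ each of these morphisms is zero on the homology sheaves of positive degree.

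Let $\mathcal A'\to\mathcal A''$ be a morphism of sheaves of algebras which is zero on $\mathcal H_s$, where $s\geq 1$ and $\sup\mathcal A''\leq s$. Then it factors through the truncation $\tau_{\leq s-1}\mathcal A'$. Indeed, we can represent it by a strict morphism to a model of $\mathcal A''$ which vanishes in degrees greater than $s$. This morphism kills the dg ideal made of the cycles of degree $s$ and of all the elements of higher degree, and the quotient by this ideal represents the truncation. By induction on $i$, the restriction of $A^{(i)}\to A^{(0)}$ to $U$ factors through $\tau_{\leq\ell-i}\,A^{(i)}|_U$. Hence $A|_U\to B|_U$ factors through the vector bundle $\mathcal H_0(A|_U)$.

Let $T$ be the algebra of sections of this bundle, which is finite over $P_0$ because $L\geq2$. The local cohomology of $B$ at the closed point lies in homological degrees at most $\ell-L=-2$, so that $B\simeq\tau_{\geq0}\,\mathrm{R}\Gamma(U,B)$. Applying $\tau_{\geq0}\,\mathrm{R}\Gamma(U,-)$ gives the factorization.
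\end{proof}

\section{Deformation of cells}

We keep the algebra $T$ of Proposition \ref{discrete}. It has type $T^\circ=\HH_0(A^\circ)$, and it is augmented to $P_0$. By Proposition \ref{seed}, the $T$-module $G_0$ has a trivial type. Every deformation of the $T$-module $G_0^r$ is a cell of rank $r$ over $A$, and over all the admissible algebras that we shall build above $A$. We call it a \emph{$T$-cell}. In this section, all modules are $T$-modules.

\medskip
Given two modules $M$ and $M'$, choose generators $\phi_1,\dots,\phi_n$ of the $P$-module $\Hom_T(M,M')$. The \emph{generic morphism} is $u=\sum t_i\phi_i$, where the $t_i$ are new variables. Let $\qq$ be a small prime of this enlargement, lying over $\pp$. Let $\lambda\colon\Hom_T(M,M')_\pp\to\Omega\otimes_kP_\pp$ be a surjective linear map, where $\Omega$ is a finite-dimensional vector space, and let $\Sigma\subset\Omega$ be a closed subset of codimension at least $L$. Then
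\begin{equation}\label{gen}
\lambda(u_0+u)\bmod\qq\ \text{ does not belong to }\Sigma
\end{equation}
for any $u_0$ in $\Hom_T(M,M')$. Indeed, $t\mapsto\lambda(u_0+u)$ is a surjective affine map over $k(\pp)$, and $\qq$ has height less than $L$ in its fibre.

We mostly use (\ref{gen}) when $\Omega=\End(\Theta)^L$ for a nonzero type $\Theta$, and $\Sigma$ is the set of $L$-tuples of noninvertible elements. Thus, if $M'$ has type $\Theta$ and $M$ has type $\Theta^L\oplus\Xi$, then at each small prime $u_0+u$ is invertible on one of the $L$ summands. It is therefore a split epimorphism, with fibre of type $\Theta^{L-1}\oplus\Xi$. The dual statement holds for morphisms from $M'$ to $M$.

\begin{lemma}\label{replace}
Let $M_1\to M_2\to M_3\overset{\gamma}{\to}M_1[1]$ be an exact triangle of modules, of types $\Theta_1$, $\Theta_2$, $\Theta_3$. Every module $M$ of type $(\Theta_1\oplus\Theta_3)^L\oplus\Xi$ has a deformation of type $(\Theta_1\oplus\Theta_3)^{L-1}\oplus\Theta_2\oplus\Xi$.
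\end{lemma}

\begin{proof}
Let $u\colon M\to M_3$ be generic, let $M'=\fib(u)$, and let $\delta\colon M_3\to M'[1]$ be the connecting morphism, so that $M=\fib(\delta)$. At small primes $u$ is a split epimorphism. Hence $\delta$ vanishes there, and $M'$ has type $\Theta_1^L\oplus\Theta_3^{L-1}\oplus\Xi$. Let $v\colon M_1\to M'$ be generic, with a second set of variables, and put
\[
\widetilde M=\fib\bigl(\delta+v[1]\circ\gamma\bigr).
\]
This is a deformation of $M$. At small primes $v$ is a split monomorphism, so that $\widetilde M$ is the direct sum of $M_2$ and of the cone of $v$.
\end{proof}

This lemma replaces one pair of summands at a time, and always leaves $L-1$ pairs untouched. To remove the top homology completely, we use injective modules. Let $I$ be the underived dual of $T$ over $P$. Its type $I^\circ$ is the injective hull of $k$ over $T^\circ$.

\begin{lemma}\label{top}
Let $s\geq1$, and let $\Theta$ be a type in degrees $[0,s]$. There are an integer $c$ and a type $\Theta'$ in degrees $[0,s-1]$ with the following property: if $\HH_s(\Xi)=0$, every module of type $\Theta\oplus k[s-1]^c\oplus\Xi$ has a deformation of type $\Theta'\oplus\Xi$.
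\end{lemma}

\begin{proof}
Let $\mathfrak n$ be the augmentation ideal of $T$, and let $I_i\subset I$ be the annihilator of $\mathfrak n^i$. The $I_i$ form a finite filtration of $I$ by modules having types, and the types of the quotients $I_{i+1}/I_i$ are sums of copies of $k$. Apply Lemma \ref{replace} repeatedly to the shifts of the triangles $I_i\to I_{i+1}\to I_{i+1}/I_i$. By induction on $i$, sufficiently many copies of $k[s-1]$ can be transformed into any prescribed number of copies of $I^\circ[s-1]$, together with a fixed remainder in degree $s-1$.

Put $\beta=\dim\HH_s(\Theta)$ and $J=I^{\beta+L}$. After the previous step, and after adding the remainder to $\Xi$, we may assume that our module $M$ has type $M^\circ=\Theta\oplus J^\circ[s-1]^L\oplus\Xi$. Since $I^\circ$ is the $k$-dual of $T^\circ$,
\[
\Hom_{T^\circ}(M^\circ,I^\circ[s])=\HH_s(M^\circ)^*=\HH_s(\Theta)^*.
\]
Hence the generic morphism $u\colon M\to J[s]$ is given at a small prime $\qq$ by a matrix of size $(\beta+L)\times\beta$, which has rank $\beta$ modulo $\qq$ by (\ref{gen}). After an automorphism of $J_\qq$, it is a fixed morphism $u^\circ$ which is injective on $\HH_s(\Theta)$ and zero on the other two summands. Thus $M'=\fib(u)$ has type $\Theta''\oplus J^\circ[s-1]^L\oplus\Xi$, where $\Theta''=\fib(u^\circ|_\Theta)$ lies in degrees $[0,s-1]$.

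The module $M$ is the cone of a morphism $\delta\colon J[s-1]\to M'$. Let $v\colon J[s-1]\to M'$ be generic. The cone of $\delta+v$ is a deformation of $M$. By (\ref{gen}), it has type $\Theta''\oplus J^\circ[s-1]^{L-1}\oplus\Xi$.
\end{proof}

This is where Serre's inequalities enter. Put $\Pi_0=k$, and $\Pi_j=k[j-1]\oplus k[j]$ for $j\geq1$. The type of $G_0^r$ is $\bigoplus_{j=0}^{\ell}\Pi_j^{r\chi_j}$. Let $s_0=0$ if $\chi_0>0$, and $s_0=1$ if $\chi_0=0$, so that $\chi_j>0$ for $s_0\leq j\leq\ell$.

\begin{proposition}\label{cells}
For $s_0\leq s\leq\ell$, there are a type $\Theta_s$ in degrees $[0,s]$ and integers $c_{s,j}$ such that, for all large $r$, there is a $T$-cell of rank $r$ and of type
\[
\Theta_s\oplus\bigoplus_{j=s_0}^{s}\Pi_j^{\,r\chi_j-c_{s,j}}.
\]
\end{proposition}

\begin{proof}
For $s=\ell$ we take $G_0^r$. Assume the result for some $s>s_0$. Applying Lemma \ref{replace} repeatedly to the triangle $P[s-1]\to0\to P[s]$, we lower the number of copies of $\Pi_s$ to $L$. Then we apply Lemma \ref{top} to $\Theta=\Theta_s\oplus\Pi_s^L$, which does not depend on $r$. The $c$ copies of $k[s-1]$ that it requires are taken from $c$ copies of $\Pi_{s-1}$, which are available for large $r$. We let $\Theta_{s-1}$ be the sum of $\Theta'$ and of what remains of these copies.
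\end{proof}

\begin{proposition}\label{gencells}
Assume that $\chi_0=0$. For all large $r$, there are two $T$-cells of rank $r$ and of level $\leq1$, whose generic fibres are respectively $0$ and the trivial module $\kappa\oplus\kappa[1]$.
\end{proposition}

\begin{proof}
On the generic fibre, Lemma \ref{replace} holds with a single pair of summands. More precisely, let $M_\kappa=N_1\oplus N_3\oplus\Xi$, and let $N_1\to N_2\to N_3\overset{\gamma}{\to}N_1[1]$ be a triangle of $T_\kappa$-modules. Choose a module $M_3$ with generic fibre $N_3$, and a morphism $u\colon M\to M_3$ which is generically a nonzero multiple of the projection. Let $\delta\colon M_3\to\fib(u)[1]$ be the connecting morphism, and let $w\colon M_3\to\fib(u)[1]$ be generically a nonzero multiple of $\gamma$. Then $\fib(\delta+tw)$ is a deformation of $M$ with generic fibre $N_2\oplus\Xi$, up to extension of scalars. These deformations do not raise the level, by Lemma \ref{level}.

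We start from a cell of type $\Theta_1\oplus\Pi_1^n$, with $n$ large. Its Euler characteristic is zero, hence so is that of $\Theta_1$. Choose a morphism $\Theta_1\to J[1]$ which is injective on $\HH_1$, where $J$ is a finite-dimensional injective $T^\circ$-module. Its fibre $J'$ is discrete, and has the same dimension $q$ as $J$. Both modules are iterated extensions of $k$, so $\Pi_1^q$ can be transformed into $J\oplus J'[1]$. The triangle $J\to J'\to\Theta_1$ transforms $J\oplus\Theta_1$ into $J'$, and the triangle $J'\to0\to J'[1]$ removes $J'\oplus J'[1]$. The remaining copies of $\Pi_1$ can be removed one at a time.
\end{proof}

\section{Construction of the intersection}\label{constr}

We now prove that (i) implies (iii) in Theorem \ref{main}, together with its last assertion. It is enough to find, for all large $N$, a \emph{discrete} finite algebra $R$ over some base $P$ whose special fibre is $K_N\otimes\Lambda$. Indeed, $R$ is then local with residue field $k$. If $z_1,\dots,z_{n'}$ are elements of its maximal ideal which generate it over $P$, then $R$ is the local ring at the origin of a closed subscheme $Y$ of $\mathbb A^n\times\mathbb A^{n'}$, where $n=\dim P$. The derived intersection of $Y$ and $X=\{0\}\times\mathbb A^{n'}$ is $R\otimes_Pk$. If $R$ is a domain containing $P$, we can take $Y$ integral of dimension $n$.

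Start with the algebra of Proposition \ref{discrete}. For $s=\ell,\dots,s_0+1$, apply Proposition \ref{tower} with a cell given by Proposition \ref{cells} for the index $s-1$. We obtain an admissible algebra mapping to $T$, which we denote again by $A$, whose type satisfies $\sup A^\circ\leq s_0$.

\subsection*{The case $\chi_0>0$}
Let $G$ be a $T$-cell of large rank $r$ and of type $\Theta_0\oplus k^{n}$, where $n=r\chi_0-c_{0,0}$. By Lemma \ref{level}, the algebra $R=A\ltimes G$ is discrete and torsion-free. By (\ref{add}), its special fibre is $K_N\otimes\Lambda$, where $N$ takes all large values as $r$ varies. Its generic fibre is $D'\ltimes\kappa^n$, where $D'=(A^\circ\ltimes\Theta_0)\otimes\kappa$ comes from a $k$-algebra which does not depend on $r$.

It remains to deform $R$ to a domain. Suppose given a commutative $\kappa[t]$-algebra structure on $R_\kappa[t]$, with the same unit, which reduces to the given one modulo $t$. After replacing $t$ by $ht$ for a suitable nonzero $h$ in $P$, the multiplication preserves the lattice $R[t]$. We obtain a discrete and torsion-free deformation of $R$. So it is enough to connect $D'\ltimes\kappa^n$ to a field by finitely many such polynomial families, passing each time to the generic fibre.

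If $D''\to D'$ is a square-zero extension by $\kappa$, multiplying its cocycle by $t$ gives a family from $D'\ltimes\kappa^n$ to $D''\ltimes\kappa^{n-1}$. By Lemma \ref{small}, for $n$ large we reach an algebra
\[
\kappa[x,y]/(x_i^e,\ x_iy_j,\ y_jy_{j'}).
\]
Next we replace $x_i^e$ by $\prod_{a=0}^{e-1}(x_i-at)$, and $y_j^2$ by $y_j^2-ty_j$. The resulting algebra is spanned over $\kappa[t]$ by the monomial basis of the previous one, and its generic fibre has as many distinct rational points as there are monomials. It is therefore free, and its generic fibre is a product of $q$ copies of the ground field. Finally, $\kappa[t][x]/\bigl(\prod_{a=1}^q(x-a)-t\bigr)$ is a family from $\kappa^q$ to a field.

\subsection*{The case $\chi_0=0$}
Let $G$ be a $T$-cell of level $\leq1$ with generic fibre $\kappa\oplus\kappa[1]$, as in Proposition \ref{gencells}. By Lemma \ref{small}, there is a tower $D=D_n\to\dots\to D_0=A_\kappa$ of square-zero extensions by $\kappa$, with $D$ discrete. Since $A_\kappa$ has Euler characteristic zero, $\dim D=n$.

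We construct admissible algebras $A_i$ of level $\leq1$ with generic fibre $D_i\ltimes\kappa[1]^i$, starting from $A_0=A$. The class of $D_{i+1}\to D_i$ pulls back to an element of $\TT((A_i)_\kappa,\kappa)$, which is a summand of $\TT(A_i,G)_\kappa$. A nonzero multiple of this element comes from $(\xi)\,\TT(A_i,G)$, and we let $A_{i+1}$ be the corresponding extension. Finally, we take the trivial extension of $A_n$ by a $T$-cell of level $\leq1$, of arbitrary large rank, with zero generic fibre. The following proposition ends the proof.

\begin{proposition}
Let $A$ be admissible of level $\leq1$. Assume that $A_\kappa\simeq D\ltimes\kappa[1]^n$, where $D$ is discrete of dimension $n$. Then $A$ has a discrete deformation.
\end{proposition}

\begin{proof}
By Lemma \ref{level}, $A$ has homology in degrees $0$ and $1$ only, and $\HH_1(A)$ is torsion-free. Take a cofibrant model of $A$. Let $a_1,\dots,a_p$ be elements of degree zero whose classes generate the kernel of $\HH_0(A)\to P$ as a $P$-module, and write $a_i^e=db_i$. The null-homotopies $a_ib_i$ of $a_i^{e+1}$ define a morphism
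\[
Q=P[x_1,\dots,x_p]/(x_1^{e+1},\dots,x_p^{e+1})\longrightarrow A
\]
which is surjective on $\HH_0$. The elements $a_ib_i$ map to zero in $D\ltimes\kappa[1]^n$. Hence $Q_\kappa\to A_\kappa$ factors through a surjection $Q_\kappa\to D$, whose kernel we call $\mathfrak a$.

Truncating a resolution of $A$ over $Q$, we represent $A$ by a dg algebra $d\colon C\to Q$ with $C$ in degree one. The $Q$-module $C$ is the fibre of $Q\to A$. It is an extension of an ideal of $Q$ by $\HH_1(A)$, so it is finitely generated and torsion-free over $P$. Moreover $C_\kappa=\mathfrak a\oplus\kappa^n$, and $d$ is the projection onto $\mathfrak a$.

Let $\mathfrak m$ be the maximal ideal of $D$, choose $q$ with $\mathfrak m^q=0$, and consider the ideal
\[
\mathfrak N=\sum_{i=0}^{q-1}t^{q-i}\,\mathfrak m^iD[t]\subset tD[t].
\]
It is free of rank $n$ over $\kappa[t]$, and $\mathfrak m\mathfrak N\subset t\mathfrak N$. Let $\mathfrak I$ be its inverse image in $Q_\kappa[t]$. Then $\mathfrak I/t\mathfrak I$ is an extension of the trivial module $\mathfrak N/t\mathfrak N=\kappa^n$ by $\mathfrak a$, and the natural map $\mathfrak I/t\mathfrak I\to Q_\kappa$ is a retraction onto $\mathfrak a$. This identifies $\mathfrak I/t\mathfrak I\to Q_\kappa$ with $d\colon C_\kappa\to Q_\kappa$. Lift this identification to an isomorphism $\mathfrak I\simeq C_\kappa[t]$ of $\kappa[t]$-modules.

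The action of the $x_i$ on $\mathfrak I$ and the inclusion of $\mathfrak I$ in $Q_\kappa[t]$ are now polynomials in $t$, whose constant terms are the given action and the map $d$. After replacing $t$ by $ht$ for a suitable nonzero $h$ in $P$, the former preserves $C[t]$ and the latter sends $C[t]$ into $Q[t]$. Thus $C[t]$ becomes an ideal of $Q[t]$; let $R$ be the quotient, localized at the origin. The dg algebra $C[t]\to Q[t]$ is a resolution of this quotient without $t$-torsion, and it reduces to $C\to Q$ modulo $t$. Hence $R$ is a deformation of $A$.
\end{proof}

\section{The reverse implication}

Clearly (iii) implies (ii). Since $\chi_i(K_N\otimes\Lambda)=(N+1)\,\chi_i(K\otimes\Lambda)$, the implication from (ii) to (i) is the theorem of Serre and Lichtenbaum. We recall its proof, which also shows that the thickening is necessary.

By reduction to the diagonal, (\ref{di}) is the Koszul complex of $\oo_{X\times Y,(z,z)}$ on local equations $u_1,\dots,u_n$ of the diagonal of $Z$. The completion $M$ of this ring is a finitely generated module over $k[[u_1,\dots,u_n]]$, and the homology of (\ref{di}) is $\Tor_*(M,k)$. Hence $\chi_i$ is the rank of the $i$-th syzygy in the minimal resolution of $M$. For $i$ between $1$ and the projective dimension of $M$, this syzygy is a nonzero submodule of a free module. This proves (S), and completes the proof of Theorem \ref{main}.

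\begin{proposition}\label{patho}
Let $K$ be a derived point whose Betti numbers in degrees $0,\dots,\ell$ are $1,2,\dots,2,1$. Then $K$ satisfies \emph{(S)}, but $K_N$ is not a derived intersection for $N<\ell-2$.
\end{proposition}

\begin{proof}
We have $\chi_0(K)=0$, and $\chi_i(K)=1$ for $1\leq i\leq\ell$. If $K_N$ is a derived intersection, the $(\ell-1)$-th syzygy of the module $M$ above is not free and has rank $N+1$. By the theorem of Evans and Griffith \cite{EG}, a nonfree $j$-th syzygy over a regular local ring containing a field has rank at least $j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{universal}]
For large $n$, the algebra $K'=K\ltimes\bigoplus_{j=0}^{\sup K}\Pi_j^n$ satisfies (S) with $\chi_0(K')>0$. Apply Theorem \ref{main} to $K'$, with $\Lambda=k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{excess}]
The coefficient of $t^j$ in the polynomial of the statement is $\chi_{j+1}(\Lambda)$. As $\chi_i(S\otimes\Lambda)=\dim S\cdot\chi_i(\Lambda)$, the condition is necessary. It is sufficient by Theorem \ref{main} with $K=k$.
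\end{proof}

\begin{remark}\label{quillen}
Let $X$ and $Y$ realize $S\otimes\Lambda$, with $X$ linear of codimension $n$, and put $R=\oo_{Y,0}$. The factorization $R\to S\otimes\Lambda\to S$ gives an exact triangle
\[
S^n[1]\longrightarrow\LL_{S/R}\longrightarrow S\otimes E[1],
\]
because $\Lambda$ is a free graded-commutative algebra and $k$ has characteristic zero. If the top degree $d$ of $E$ is at least $3$, then $\LL_{S/R}$ is perfect of flat dimension $d+1$. Thus the bound $2$ conjectured by Quillen \cite{QU}, which holds in positive characteristic (see \cite{SCH}), does not hold for these surjections.
\end{remark}

\section{Perspectives}

The proof gives no useful estimate for $N$, and little control on the singularities of $Y$: we obtain an integral variety if $\chi_0>0$, and only a scheme if $\chi_0=0$. We expect that much more is true, although we have not proved it.

\begin{conjecture}
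If $K$ is a derived point satisfying \emph{(S)} with $\chi_0(K)>0$, then for all large $N$ the algebra $K_N$ is the derived intersection of a linear space and a normal variety with an isolated singularity.
\end{conjecture}

The construction of \S\ref{constr} gives some evidence for this. The integral algebra $R$ obtained there is generically \'etale over its base, and it is free at all small primes. Since it has projective dimension at most $\ell=L-2$, it has depth at least two at the other primes, and so it satisfies Serre's condition $(S_2)$. The missing point for normality is regularity in codimension one. It would require performing the smoothing of \S\ref{constr} at all the small primes simultaneously, as \S5 does for modules.

\end{document}
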